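\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\divv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
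\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Somekawa $K$-groups and the wild kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Theorems of Moore, Tate and Bass--Tate describe the Milnor $K$-groups of a number field, modulo $n$, in terms of those of its completions. Somekawa's $K$-groups replace the copies of $\Gm$ in Milnor $K$-theory with semiabelian varieties. This paper solves the corresponding local-global problem whenever one of these is a torus, with no condition on its splitting field or on the other factors. For two factors, the localisation map has finite kernel, and its image is cut out by an explicit reciprocity law. For three or more factors it is an isomorphism. It follows that the kernel of the Galois symbol is local up to a finite group, and that the wild kernel of any pair of tori is finite.
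\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Moore's theorem \cite{moore} says that the Hilbert symbols of a number field $k$ satisfy no relation other than the classical reciprocity law. Work of Tate \cite{tate76} identifies what they fail to detect. More precisely, for every $n\geq 1$ there is an exact sequence
\begin{equation}\label{eqn:moore}
0\to \Sha^2(k,\mu_n^{\otimes 2})\to K_2(k)/n\to \bigoplus_v K_2(k_v)/n\to H^0(k,\Z/n(-1))^\vee\to 0.
\end{equation}
In higher degree, Bass and Tate \cite{BT} showed that the Milnor $K$-groups of $k$ are determined by the real places.

Following a suggestion of Kato, Somekawa \cite{somekawa} attached a group $K(F;G_0,\ldots,G_r)$ to semiabelian varieties $G_0,\ldots,G_r$ over a field $F$. It is generated by symbols $\{x_0,\ldots,x_r\}_{E/F}$, where $E/F$ is a finite extension and $x_i\in G_i(E)$ (see \S\ref{subsec:mackey}). When every $G_i$ is $\Gm$, this is a Milnor $K$-group. When the $G_i$ are the (generalised) Jacobians of smooth curves with rational points, it is a direct summand of the group of classes of zero-cycles on their product \cite{RS}, \cite{KY}. In all cases, Kummer theory and the cup product define a \textit{Galois symbol}
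\[
s_F:K(F;G_0,\ldots,G_r)/n\to H^{r+1}(F,G_0[n]\otimes\cdots\otimes G_r[n]).
\]
The local-global problem for these groups is to find the analogue of \eqref{eqn:moore}: which collections of local symbols come from $k$, and are there only finitely many global classes which vanish everywhere locally?

\subsection{Reciprocity laws}
The known answers concern the case $G_0=\Gm$. For the Jacobian $J$ of a curve, the reciprocity sequence for $K(k;\Gm,J)$ is due to Bloch \cite{bloch} and Kato--Saito \cite{KS} (see \cite{hiranouchi} for recent work on this group). Somekawa \cite[\S 4]{somekawa} extended it to $K(k;\Gm,G)$, for $G$ semiabelian.

Less is known about the kernel of localisation, and what is known comes from comparison with cohomology. For the Jacobian of a curve with a rational point, Spiess showed that the Galois symbol on $K(k;\Gm,J)/n$ is injective \cite[Appendix]{yamazaki05}, so that the kernel lies in a finite Tate--Shafarevich group. Yamazaki \cite{yamazaki08} proved a Hasse principle and a finiteness theorem for $K(k;\Gm,T)$ when the torus $T$ `admits a motivic interpretation', for example when it is split by a metacyclic extension.

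Neither approach extends in an obvious way when $\Gm$ is replaced by an arbitrary torus. A torus need not satisfy weak approximation or the Hasse principle, and its points need not be generated by norms from split subtori. Moreover, the conjecture of Kato and Somekawa that the Galois symbol is injective is false for pairs of tori over general fields \cite{SY}.

\subsection{The wild kernel}
In this paper we show that the local-global problem has a uniform answer as soon as one factor is a torus.

\begin{theorem}\label{thm:main}
Let $k$ be a number field, $T$ a torus over $k$, and $G_1,\ldots,G_r$ semiabelian varieties over $k$, with $r\geq 1$. Let $n\geq 1$. For a field $F\supset k$, write $\cK(F):=K(F;T,G_1,\ldots,G_r)/n$.
\begin{enumerate}
\item Suppose $r=1$. Let $M^*$ be the Cartier dual of $M:=T[n]\otimes G_1[n]$, and let $\Delta$ be the Galois group of the smallest extension of $k$ splitting $T$ and $G_1[n]$. Then there is an exact sequence
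\[
0\to W\to \cK(k)\to \bigoplus_v\cK(k_v)\to H^0(k,M^*)^\vee\to 0
\]
in which $W$ is finite. More precisely, $W$ is a quotient of $H^1(\Delta,M^*)^\vee$, and the Galois symbol maps $W$ onto $\Sha^2(k,M)$.
\item Suppose $r\geq 2$. Then $\cK(k)\to\bigoplus_v\cK(k_v)$ is an isomorphism.
\end{enumerate}
\end{theorem}

The last map in part (1) sends $(z_v)$ to the functional $h\mapsto\sum_v\inv_v(h\cup s_{k_v}(z_v))$. One consequence is that, for these groups, any failure of the Kato--Somekawa conjecture is essentially local.

\begin{corollary}\label{cor:symbol}
In the setting of Theorem \ref{thm:main}, the map
\[
\Ker(s_k)\to\bigoplus_v\Ker(s_{k_v})
\]
is surjective with finite kernel. It is an isomorphism if $r\geq 2$, or if $r=1$ and $H^1(\Delta,M^*)=\Sha^1(k,M^*)$. Only the places dividing $n\infty$ and the places of bad reduction contribute to the sum.
\end{corollary}

When all the factors are tori we obtain integral statements. Define the \textit{wild kernel} of $K(k;G_0,G_1)$ to be the group of elements whose image in $K(k_v;G_0,G_1)/n$ is zero for all $v$ and all $n$.

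\begin{corollary}\label{cor:tori}
Let $T_0,\ldots,T_r$ be tori over a number field $k$, split by a totally imaginary Galois extension of degree $d$.
\begin{enumerate}
\item The wild kernel of $K(k;T_0,T_1)$ is finite.
\item If $r\geq 2$, then $K(k;T_0,\ldots,T_r)\simeq\bigoplus_vK(k_v;T_0,\ldots,T_r)/d$.
\end{enumerate}
\end{corollary}

The following table places these results beside the earlier ones.
\begin{center}
\begin{tabular}{c|cc}
 & image of localisation & kernel of localisation\\ \hline
$K_2(k)$ & Moore & Garland, Tate\\
$K^M_m(k)$, $m\geq 3$ & Bass--Tate & Bass--Tate\\
$K(k;\Gm,J)$ & Bloch, Kato--Saito & Spiess\\
$K(k;\Gm,G)$ & Somekawa & Yamazaki (certain tori $G$)\\
$K(k;T,G_1,\ldots,G_r)$ & Theorem \ref{thm:main} & Theorem \ref{thm:main}
\end{tabular}
\end{center}
We do not treat the case in which no factor is a torus, and we do not compute the local groups at bad places (see section \ref{sec:remarks}).

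\subsection{Moving symbols}
If $x\in G(L)$ is fixed, the symbol $\{t,x\}$ vanishes modulo $n$ whenever $t$ is a norm from the scheme of $n$-division points of $x$. Hence symbols with a fixed second entry are governed by class field theory. Theorem \ref{thm:main} is proved by rewriting an arbitrary sum of symbols, defined over many different fields, as a single symbol $\{t,x\}_{L/k}$ in which $x$ is \textit{generic}, while keeping track of all its localisations. The relations which make a symbol vanish locally are lifted to $k$ one at a time, so we never need to know the structure of $\cK(k_v)$.

The idea of giving two symbols a common entry goes back to Tate \cite{tate76}. Closed points with prescribed local behaviour and large Galois group are used to prove reciprocity sequences in \cite{bloch} and \cite{KS}. Working with the Mackey product before imposing Weil reciprocity follows Kahn \cite{kahn} and Raskind--Spiess \cite{RS}.

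\subsection{Conventions}
Semiabelian varieties, including tori, are written additively. For an abelian group $A$, we write $A/n:=A/nA$ and $A^\vee:=\Hom(A,\Q/\Z)$. Kummer maps modulo $n$ are denoted by $\kappa$, and norms by $\Nm$. Sums over places include the archimedean ones, and $\Sha^i$ denotes the group of everywhere locally trivial classes in $H^i$.

The torus $T$ and the integer $n$ are fixed throughout. We write $X$ and $\widehat T$ for the cocharacter and character lattices of $T$, and put $D:=\widehat T\otimes\Q/\Z$. Thus $H^2(\Gamma,\widehat T)=H^1(\Gamma,D)$ for any finite group $\Gamma$ acting on $\widehat T$. If $V$ is a finite Galois module killed by $n$, then $V^\dagger:=\Hom(V,D)$ is the Cartier dual of $T[n]\otimes V$.

\section{Norms from division points}\label{sec:norms}

\subsection{Tate--Nakayama duality}\label{subsec:TN}
Let $K/L$ be a Galois extension of number fields containing $k$, with group $\Gamma$, such that $K$ splits $T$. For a field $E\supset L$, put $Q(E):=T(E)/\Nm T(K\otimes_LE)$. If $C_K$ is the id\`ele class group of $K$, there is an exact sequence
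\begin{equation}\label{eqn:TN}
\widehat H^{-1}(\Gamma,X\otimes C_K)\to Q(L)\to\bigoplus_wQ(L_w)\to\widehat H^0(\Gamma,X\otimes C_K).
\end{equation}
We will use the following standard facts (see \cite{tate66}, \cite[Chapter I]{milne} and \cite{sansuc}).
\begin{itemize}
\item[(a)] Cup product with the fundamental class of $K/L$ is an isomorphism $\widehat H^{i-2}(\Gamma,X)\simeq\widehat H^i(\Gamma,X\otimes C_K)$ for all $i$.
\item[(b)] The group $Q(L_w)$ is dual to $H^2(\Gamma_w,\widehat T)$, where $\Gamma_w$ is a decomposition group. An element of $\bigoplus_wQ(L_w)$ comes from $Q(L)$ if and only if it is orthogonal to $H^2(\Gamma,\widehat T)$ under the sum of the local pairings.
\item[(c)] For any $L$-torus $S$ split by $K$, the group $\Sha^1(L,S)$ is finite and functorially dual to $\Sha^2(L,\widehat S)$. The latter is the group of classes in $H^2(\Gamma,\widehat S)$ which vanish on all decomposition groups.
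\end{itemize}

\begin{lemma}\label{lemma:lift}
Let $L'/L$ be a finite extension such that $K':=K\otimes_LL'$ is a field. Suppose that $t\in Q(L)$ and $(s_u)\in\bigoplus_uQ(L'_u)$ satisfy $\sum_{u|w}\Nm(s_u)=t$ in $Q(L_w)$ for every place $w$ of $L$. Then there is an $s\in Q(L')$ with localisations $s_u$ and with $\Nm_{L'/L}(s)=t$.
\end{lemma}
\begin{proof}
The norm from $K'$ to $K$ is $\Gamma$-equivariant, and maps the sequence \eqref{eqn:TN} for $K'/L'$ to the one for $K/L$. The inclusion of Weil groups $W_{L'}\subset W_L$ induces a map of relative Weil groups $W_{K'/L'}\to W_{K/L}$ which is the norm on $C_{K'}$ and the identity on $\Gamma$ \cite[\S 1]{tate79}. So the norm preserves fundamental classes. By (a), it is an isomorphism on the first and last terms of \eqref{eqn:TN}.

Using the last term, we see that $(s_u)$ comes from some $s_0\in Q(L')$. Then $t-\Nm(s_0)$ is everywhere locally trivial. Using the first term, it is the norm of an everywhere locally trivial $s_1\in Q(L')$. Take $s=s_0+s_1$.
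\end{proof}

\subsection{Generic points}
For the rest of this section, $H$ is a semiabelian variety over a number field $F\supset k$, and $V:=H[n]$. We fix a finite Galois extension $F_0/F$ splitting $T$ and $V$.

For a field $E\supset F$ and $x\in H(E)$, let $Z_x$ be the fibre over $x$ of multiplication by $n$. This is a $V$-torsor over $E$, with class $\kappa(x)$. Define
\[
N_x(E):=\mathrm{Im}\big(\Nm:T(Z_x)\to T(E)\big).
\]
This group depends only on $x$ modulo $n$, and is all of $T(E)$ if $x\in nH(E)$. The groups $N_x(E)$ are preserved by extension of scalars and by norms. For any homomorphism $\phi:H\to H'$ we have $N_x(E)\subset N_{\phi(x)}(E)$.

Now let $L/F$ be finite and $x\in H(L)$. Put $L_0:=LF_0$, let $K$ be the splitting field of $Z_x$ over $L_0$, and write $\Delta:=\Gal(L_0/L)$ and $\Gamma:=\Gal(K/L)$. A choice of point of $Z_x(K)$ identifies $Z_x(K)$ with $V$, and $\Gamma$ with a subgroup of $V\rtimes\Delta$.

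\begin{definition}
The pair $(L,x)$ is \textit{generic} if
\begin{enumerate}
\item $\Gamma=V\rtimes\Delta$, i.e.\ $Z_x$ is connected over $L_0$, and
\item every decomposition group in $\Delta$ is contained in a decomposition group at some place $w'$ of $L$ with $x\in nH(L_{w'})$.
\end{enumerate}
\end{definition}
Given (1), Chebotarev's theorem shows that (2) holds for all cyclic decomposition groups, because $\Delta\subset\Gamma$ fixes a point of $Z_x(K)$. If $(L,x)$ is generic and $\phi:H\to H'$ is surjective on $n$-torsion, then $(L,\phi(x))$ is generic.

\begin{lemma}\label{lemma:exist}
Let $F'/F_0$ be a finite extension. Let $(E_j,x_j)$ be finitely many pairs, where $E_j$ is a finite extension of a completion $F_{v_j}$ and $x_j\in H(E_j)$. Then there are a finite extension $L/F$, a point $x\in H(L)$ and distinct places $w_j$ of $L$ such that
\begin{enumerate}
\item there are $F_{v_j}$-isomorphisms $L_{w_j}\simeq E_j$ taking $x$ to $x_j$ modulo $n$,
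\item $Z_x\otimes_FF'$ is connected (in particular $L\otimes_FF'$ is a field), and
\item $(L\otimes_FF'',x)$ is generic for every field $F\subset F''\subset F'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Add to the list a pair $(F_v,0)$ for each $v$ ramified in $F_0/F$. Then (3) follows from (1) and (2). Indeed, every noncyclic decomposition group lies over such a $v$, and over each place of $F''$ above $v$ the field $L\otimes_FF''$ has a place of degree one at which $x$ is divisible by $n$.

Choose a dense open $U\subset H$ and an \'etale map $\varphi:U\to\A^e$. Since $nH(E_j)$ is open, we may assume that $x_j\in U(E_j)$. Choose generators $a_j$ of $E_j/F_{v_j}$ with distinct minimal polynomials. For $m$ large, let $B$ be the affine space of tuples $(P,R_1,\ldots,R_e)$ of polynomials in one variable, with $P$ monic of degree $m$ and $\deg R_i<m$. Define
\[
Y:=\{(P,R,a,y)\in B\times\A^1\times U:\ P(a)=0,\ R(a)=\varphi(y)\},
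\]
and let $Y'\to Y$ be the pullback of $[n]:H\to H$. Solving for the constant terms shows that $Y$ is a product of $\A^1\times U$ with an affine space. Hence $Y'$ is geometrically integral. The map $Y\to B$ is \'etale wherever $P'(a)\neq 0$.

For each $v$ in the list, the Chinese remainder theorem gives $(P_v,R_v)\in B(F_v)$, with $P_v$ separable, such that $P_v(a_j)=0$ and $R_v(a_j)=\varphi(x_j)$ whenever $v_j=v$. By Hilbert's irreducibility theorem with weak approximation \cite{ekedahl}, there is a $b\in B(F)$, as close as we like to these points, over which the fibre of $Y'$ is the spectrum of a finite extension of $F$ linearly disjoint from $F'$. Write $Y_b=\Spec L$, and let $x\in H(L)$ be the tautological point. Then $Z_x=Y'_b$, which gives (2). By the implicit function theorem, $Y_b$ has an $E_j$-point close to $(a_j,x_j)$. The choice of the $a_j$ ensures that these points define distinct places, with completions $E_j$. This gives (1).
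\end{proof}

\subsection{Prescribing local norms}
Define
\[
\rho:\bigoplus_wT(L_w)/N_x(L_w)\to H^0(L,V^\dagger)^\vee,\qquad
\rho((t_w))(h):=\sum_w\inv_w\big(h\cup\kappa(t_w)\cup\kappa(x)\big).
\]
This is well defined by the projection formula.

\begin{lemma}\label{lemma:prescribe}
Suppose $(L,x)$ is generic.
\begin{enumerate}
\item The kernel of $\rho$ is the image of $T(L)$.
\item Let $\mathcal P$ consist of all but finitely many of the primes of $L$ which have degree one over $\Q$ and split completely in $L_0$. Then $\rho$ is surjective on the summands indexed by $\mathcal P$. If $H=H_1\times H_2$ and $x=(x_1,x_2)$, then the summands indexed by those $w\in\mathcal P$ with $x_2\in nH_2(L_w)$ map onto the direct summand $H^0(L,H_1[n]^\dagger)^\vee$.
\end{enumerate}
\end{lemma}
\begin{proof}
The image of $T(L)$ is killed by $\rho$, by the reciprocity law for the Brauer group. Conversely, suppose $\rho((t_w))=0$, and choose representatives with $t_w=0$ for almost all $w$. By inflation and restriction,
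\[
H^2(\Gamma,\widehat T)=H^1(\Gamma,D)=H^1(\Delta,D)\oplus\Hom_\Delta(V,D),
\]
where $h\in\Hom_\Delta(V,D)=H^0(L,V^\dagger)$ corresponds to the class $h_*\kappa(x)$. Up to sign, the pairing of $(t_w)$ with the second summand is $\rho((t_w))$, so it vanishes.

The pairing of $t_w$ with the first summand factors through restriction to $\Delta_w$. It therefore factors through restriction to $\Delta_{w'}$, for some $w'$ with $x\in nH(L_{w'})$. By local duality for $L_0/L$, the same functional is given by an element of $T(L_{w'})$. Subtract this element from the component at $w'$. Since $N_x(L_{w'})=T(L_{w'})$, this does not change the class we are trying to realise. After doing this for each of the finitely many $w$, we have a collection orthogonal to $H^2(\Gamma,\widehat T)$. By (b), it comes from $T(L)$ modulo local norms from $K$, and these lie in $N_x(L_w)$. This proves (1).

For (2), let $a\in V$ and $\chi\in X$. By Chebotarev's theorem, there is a $w\in\mathcal P$, prime to $n$ and unramified in $K$, with Frobenius element $a\in V\subset\Gamma$. If $\pi$ is a uniformiser at $w$, then $\rho(\chi(\pi))$ is the functional $h\mapsto\pm\langle\chi,h(a)\rangle$. These functionals generate $H^0(L,V^\dagger)^\vee$. For the last claim, take $a\in H_1[n]$.
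\end{proof}

\subsection{Everywhere local norms}
Define
\[
\Sha(x):=\Ker\Big(T(L)/N_x(L)\to\bigoplus_wT(L_w)/N_x(L_w)\Big).
\]
For a finite $\Delta$-module $A$, let $A\rtimes\Delta$ act on $A$ by affine maps, and put
\[
\cH(A):=H^1\big(A\rtimes\Delta,\Map(A,D)/D\big).
\]
Then $\cH$ is a contravariant functor, and $\cH(0)=0$. The $A$-invariants of $\Map(A,D)/D$ are the affine maps modulo constants, that is $\Hom(A,D)$. Since $\Map(A,D)$ is coinduced and $D$ is divisible, we have
\[
H^1(A,\Map(A,D)/D)=H^2(A,D)=\Hom(\wedge^2A,D).
\]
Hence there is an exact sequence, natural in $A$,
\begin{equation}\label{eqn:infres}
0\to H^1(\Delta,\Hom(A,D))\to\cH(A)\to\Hom(\wedge^2A,D).
\end{equation}

\begin{lemma}\label{lemma:sha}
Suppose $(L,x)$ is generic.
\begin{enumerate}
\item The group $\Sha(x)$ is finite, and there is an injection $\Sha(x)^\vee\hookrightarrow\cH(V)$. If $\phi:H\to H'$ is surjective on $n$-torsion, then the dual of $\Sha(x)\to\Sha(\phi(x))$ is induced by $\cH(\phi)$.
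\item The map $t\mapsto\kappa(t)\cup\kappa(x)$ sends $\Sha(x)$ onto $\Sha^2(L,T[n]\otimes V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $Z_x=\Spec L_1$, so that $\Gal(K/L_1)=\Delta$. Let $I\subset\Z[Z_x(K)]$ be the subgroup of elements of degree zero. The kernel of the norm $R_{L_1/L}T\to T$ is the torus $S:=T\otimes I$, so we have an exact sequence
\[
0\to T(L)/N_x(L)\to H^1(L,S)\to H^1(L_1,T)\to H^1(L,T),
\]
and similarly over each $L_w$.

If $x\in nH(L_{w'})$, then $L_1$ has a place of degree one over $w'$. By genericity, a class in $H^2(\Delta,\widehat T)$ which vanishes on the decomposition groups of $K/L_1$ therefore vanishes on those of $L_0/L$. By (c), the restriction $\Sha^2(L,\widehat T)\to\Sha^2(L_1,\widehat T)$ is surjective, and so the norm $\Sha^1(L_1,T)\to\Sha^1(L,T)$ is injective. It follows that $\Sha(x)=\Sha^1(L,S)$. Since $\widehat S\otimes\Q/\Z=\Map(V,D)/D$, we obtain
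\[
\Sha(x)^\vee=\Sha^2(L,\widehat S)\subset H^2(\Gamma,\widehat S)=\cH(V).
\]
This is functorial in $\phi$, provided that the base point of $Z_{\phi(x)}$ is taken to be the image of that of $Z_x$.

For (2), taking differences of points gives a surjection $I\to V$. If $I'$ is its kernel, then $S':=T\otimes I'\to S$ is an isogeny with kernel $T[n]\otimes V$. The pushout of $0\to I\to\Z[Z_x(K)]\to\Z\to 0$ along $I\to V$ has class $\kappa(x)$. Hence the composite of boundary maps
\[
T(L)\to H^1(L,S)\to H^2(L,T[n]\otimes V)
\]
is $t\mapsto\pm\kappa(t)\cup\kappa(x)$. Now apply Poitou--Tate duality for two-term complexes of tori \cite{demarche} to the map $S\to[S'\to S]$. It shows that $\Sha^1(L,S)\to\Sha^2(L,T[n]\otimes V)$ is dual, up to sign, to the map $\Sha^1(L,V^\dagger)\to\cH(V)$ induced by $V^\dagger\subset\Map(V,D)/D$. By Chebotarev's theorem $\Sha^1(L,V^\dagger)\subset H^1(\Delta,V^\dagger)$, so this map is injective by \eqref{eqn:infres}.
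\end{proof}

The next lemma is a multinorm principle. For $T=\Gm$, compare \cite{PR} and \cite{DW}.

\begin{lemma}\label{lemma:multi}
Suppose $H=H_1\times\cdots\times H_r$ with $r\geq 2$, and $(L,x)$ is generic, where $x=(x_1,\ldots,x_r)$. If $t\in T(L)$ lies in $\sum_iN_{x_i}(L_w)$ for every $w$, then it lies in $\sum_iN_{x_i}(L)$.
\end{lemma}
\begin{proof}
Write the image of $t$ in $\bigoplus_wT(L_w)/N_x(L_w)$ as $\sum_ia_i$, with $a_i\in\bigoplus_wN_{x_i}(L_w)/N_x(L_w)$. Let $\rho_{ij}$ be the component of $\rho(a_i)$ in $H^0(L,H_j[n]^\dagger)^\vee$. Then $\rho_{ii}=0$, and $\sum_i\rho_{ij}=0$ for each $j$.

By Lemma \ref{lemma:prescribe}(2), for $i\neq j$ we can find $b_{ij}$ with $\rho(b_{ij})=\rho_{ij}$, supported at places where every coordinate of $x$ other than $x_j$ is divisible by $n$. We may assume that $\sum_{i\neq j}b_{ij}=0$ for each $j$, by using this equation to define one of the terms. Replace $a_i$ with $a_i-\sum_{j\neq i}b_{ij}$. This preserves the sum of the $a_i$ and the condition on each of them, and now $\rho(a_i)=0$. By Lemma \ref{lemma:prescribe}(1), we can write $t=\sum_it_i$, where $t_i\in T(L)$ defines a class in $\Sha(x_i)$.

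Fix $i$, and choose $j\neq i$. The map $\cH(H_i[n])\oplus\cH(H_j[n])\to\cH(V)$ given by the projections is injective, since the inclusions of the factors give a left inverse. By Lemma \ref{lemma:sha}(1), $\Sha(x)\to\Sha(x_i)\oplus\Sha(x_j)$ is surjective. A preimage of $(t_i,0)$ is represented by an element of $N_{x_j}(L)$ which is congruent to $t_i$ modulo $N_{x_i}(L)$. Hence $t_i\in N_{x_i}(L)+N_{x_j}(L)$.
\end{proof}

\section{Symbols and their localisations}\label{sec:symbols}
We return to the setting of Theorem \ref{thm:main}. Put $G:=G_1\times\cdots\times G_r$ and $M:=T[n]\otimes G_1[n]\otimes\cdots\otimes G_r[n]$. Let $k_0$ be the smallest extension of $k$ splitting $T$ and $G[n]$. The coordinates of a point $x$ of $G$ are denoted by $x_1,\ldots,x_r$.

\subsection{Mackey products}\label{subsec:mackey}
For a field $F\supset k$, let $\cM(F)$ be the Mackey product of $T,G_1,\ldots,G_r$, taken modulo $n$. This is the $\Z/n$-module generated by symbols $\{t,x\}_{E/F}$, with $E/F$ finite, $t\in T(E)$ and $x\in G(E)$, subject to additivity in $t$ and the following relations, in which $E\to E'$ is any $F$-embedding of finite extensions.
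\begin{itemize}
\item[(R1)] The symbol is additive in each $x_i$.
\item[(R2)] $\{\Nm t,x\}_{E/F}=\{t,x\}_{E'/F}$ for $t\in T(E')$ and $x\in G(E)$.
\item[(R3)] $\{t,x_1,\ldots,\Nm x_i,\ldots,x_r\}_{E/F}=\{t,x\}_{E'/F}$, where $x_i\in G_i(E')$ and the other entries are defined over $E$.
\end{itemize}
By (R1) and (R2), $\{t,x\}_{E/F}=0$ whenever $t\in\sum_iN_{x_i}(E)$, and in particular whenever $t\in N_x(E)$.

We use the presentation of Somekawa's group due to Kahn and Yamazaki \cite[\S 6 and \S 11]{KY}. It says that $\cK(F)=\cM(F)/\cR(F)$, where $\cR(F)$ is generated by the elements
\begin{equation}\label{eqn:weil}
\sum_{c}\ord_c(f)\,\{g(c)\}_{F(c)/F}.
\end{equation}
Here $C$ is a smooth projective connected curve over $F$, $f$ is a nonconstant rational function on $C$, and $g:C-f^{-1}(1)\to T\times G$ is a morphism. The Galois symbol is defined on $\cK(F)$ by \cite[Proposition 1.5]{somekawa}.

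We first prove Theorem \ref{thm:main} with $\cM$ in place of $\cK$. To do so we record local symbols with as few relations as possible. Let $\cZ_v$ be the abelian group generated by elements $[t,x]_E$, with $E/k_v$ finite, $t\in T(E)$ and $x\in G(E)/n$, subject only to additivity in $t$, invariance under $k_v$-isomorphisms, and vanishing for $t\in\sum_iN_{x_i}(E)$. That is,
\begin{equation}\label{eqn:Zv}
\cZ_v=\bigoplus_{(E,x)}\Big(T(E)\Big/\sum_iN_{x_i}(E)\Big)_{\Aut(E,x)},
\end{equation}
where the sum is over isomorphism classes of pairs and the subscript denotes coinvariants. The kernel of the surjection $\cZ_v\to\cM(k_v)$ is generated by the relations (R1)--(R3).

Let $\cZ$ be the free abelian group on elements $[t,x]_L$, with $L/k$ finite, $t\in T(L)$ and $x\in G(L)$. Define
\[
\loc:\cZ\to\bigoplus_v\cZ_v,\qquad [t,x]_L\mapsto\sum_w[t,x]_{L_w}.
\]
The sum is finite by \eqref{eqn:TN}. This map induces the localisation maps on $\cM$ and $\cK$, which therefore take values in the direct sums.

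\subsection{Lifting local relations}
\begin{lemma}\label{lemma:relations}
Every element of $\Ker(\bigoplus_v\cZ_v\to\bigoplus_v\cM(k_v))$ is of the form $\loc(\theta)$, for some $\theta\in\Ker(\cZ\to\cM(k))$.
\end{lemma}
\begin{proof}
It is enough to treat a single relation at a single place $v$.

\textit{Relations of type} (R1). Let $H:=G\times G_i$. Let $\phi_1,\phi_2,\phi_3:H\to G$ be the maps which put in position $i$ the first $G_i$-coordinate, the second, and their sum, respectively, and leave the other coordinates unchanged. For a point $y$ of $H$, write
\[
\theta(t,y):=[t,\phi_3(y)]-[t,\phi_1(y)]-[t,\phi_2(y)].
\]
The given relation is $\theta(t_0,y_0)$, for some $t_0\in T(E)$ and $y_0\in H(E)$. In $\cZ_v$, the element $\theta(t,y)$ depends only on $t$ modulo $N_y$, and it vanishes if $y$ has only one nonzero coordinate.

Write $y_0=y^1+\cdots+y^{r+1}$ as the sum of its coordinates. By Lemma \ref{lemma:exist}, there is a generic pair $(L,y)$, with $L$ linearly disjoint from $k_0$, having distinct places which realise $(E,y_0),(E,y^1),\ldots,(E,y^{r+1})$. Prescribe the class $t_0$ at the first of these places, $-t_0$ at the others, and $0$ everywhere else. Since $H^0(L,H[n]^\dagger)=H^0(k,H[n]^\dagger)$ and the cup product is bilinear, this collection is killed by $\rho$. By Lemma \ref{lemma:prescribe} it comes from some $t\in T(L)$. Then $\theta(t,y)\in\cZ$ has the required localisation.

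For the other two types, use Krasner's lemma to choose number fields $k\subset F\subset F_1$ and a place of $F_1$ above $v$ at which the completion of $F_1/F$ is $E'/E$.

\textit{Relations of type} (R2). Suppose the relation is given by $t_0\in T(E')$ and $y_0\in G(E)$. By Lemma \ref{lemma:exist} over $F$, there is a pair $(L,y)$ with a place realising $(E,y_0)$, such that $L_1:=L\otimes_FF_1$ is a field and $(L_1,y)$ is generic. Let $u_0$ be the corresponding place of $L_1$, with completion $E'$. By both parts of Lemma \ref{lemma:prescribe}, there is a $t\in T(L_1)$ which is congruent to $t_0$ modulo $N_y$ at $u_0$, and which lies in $N_y$ at every other place, apart from some primes of degree one over $\Q$. Put $\theta:=[\Nm t,y]_L-[t,y]_{L_1}$. Then
\[
\loc(\theta)=\sum_u\big([\Nm_{L_{1,u}/L_u}t,y]_{L_u}-[t,y]_{L_{1,u}}\big),
\]
where $u$ runs over the places of $L_1$. A term vanishes if $t\in N_y(L_{1,u})$, or if $L_{1,u}=L_u$. Only the term at $u_0$ remains, and it is the given relation.

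\textit{Relations of type} (R3). Let $H$ be the semiabelian variety over $F$ obtained from $G$ by replacing $G_i$ with $R_{F_1/F}G_i$, and choose the field $F_0$ of section \ref{sec:norms} to contain $F_1$. The given relation determines an element $t_0\in T(E)$ and a point $y_0\in H(E)$, whose $i$th coordinate is $x_i$ on the factor $E'$ of $F_1\otimes_FE$ and zero on the other factors. Choose a generic pair $(L,y)$ with a place $w_0$ realising $(E,y_0)$, such that $L_1:=L\otimes_FF_1$ is a field. By Lemma \ref{lemma:prescribe}, there is a $t\in T(L)$ which is congruent to $t_0$ modulo $N_y$ at $w_0$, and which lies in $N_y$ at every other place, apart from some primes which split completely in $L_1$.

The point $y$ gives a point $y'\in G(L_1)$, and, on taking the norm of the $i$th coordinate, a point $y''\in G(L)$. Put $\theta:=[t,y'']_L-[t,y']_{L_1}$. A place $w$ of $L$ with $t\in N_y(L_w)$ contributes nothing to $\loc(\theta)$. The place $w_0$ contributes the given relation. A place which splits completely in $L_1$ contributes a sum of relations of type (R1), and these have already been lifted.
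\end{proof}

\subsection{Moving to a generic point}
\begin{lemma}\label{lemma:move}
Let $z\in\cZ$ satisfy $\loc(z)=0$. Then there are a finite extension $k'/k_0$ and a finite list of local pairs with the following property. If $(L,x)$ satisfies conditions (1) and (2) of Lemma \ref{lemma:exist} for these data, then the class of $z$ in $\cM(k)$ is $\{t,x\}_{L/k}$, for some $t\in T(L)$ which lies in $\sum_iN_{x_i}(L_w)$ for every $w$.
\end{lemma}
\begin{proof}
Absorbing the coefficients into the first entry, we may assume that $z=\sum_j[t_j,y_j]_{L_j}$, with $y_j\in G(L_j)$. Let $K_j/L_j$ be a finite Galois extension which contains $k_0$ and splits $Z_{y_j}$, and let $k'$ contain all the $K_j$. Let $\Sigma_j$ be the finite set of places of $L_j$ at which $t_j$ is not a local norm from $K_j$. Call the isomorphism class of $(L_{j,w},y_j\bmod n)$, over the corresponding completion of $k$, the \textit{type} of $(j,w)$. Our list consists of one representative of each type $\tau$ which occurs with $w\in\Sigma_j$. Given $(L,x)$, let $L_\tau$ be the completion of $L$ at the place realising $\tau$.

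The torsor $Z_{x-y_j}$ over $L\otimes_kL_j$ becomes isomorphic to $Z_x$ over $L\otimes_kK_j$. Hence it is the spectrum of a field $F_j$, and $F_j\otimes_{L_j}K_j$ is a field. By construction, $x\equiv y_j$ modulo $nG(F_j)$. Suppose $w\in\Sigma_j$ has type $\tau$. Each isomorphism $\sigma:L_{j,w}\to L_\tau$ taking $y_j$ to $x$ modulo $n$ defines a place of $L\otimes_kL_j$, at which $x-y_j$ is divisible by $n$. We may therefore choose a place $u(j,w,\sigma)$ of $F_j$ above it, of degree one over both $L_j$ and $L$. Different pairs $(w,\sigma)$ give different places.

The $\tau$-component of $\loc(z)$ in \eqref{eqn:Zv} is zero. This means that we can find $s_{j,w,\sigma}\in T(L_{j,w})$ such that
\begin{equation}\label{eqn:split}
\sum_\sigma s_{j,w,\sigma}=t_j\quad(w\in\Sigma_j),\qquad
\sum_{(j,w)\text{ of type }\tau}\ \sum_\sigma\sigma(s_{j,w,\sigma})\in\sum_iN_{x_i}(L_\tau).
\end{equation}
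Indeed, first assign $t_j$ to one $\sigma$ for each $(j,w)$. The second condition then holds up to a sum of elements $(\alpha-1)b$, with $\alpha\in\Aut(L_\tau,x)$ and $b\in T(L_\tau)$. Each of these is removed by transferring $\sigma^{-1}(b)$ from $\alpha\sigma$ to $\sigma$, for one fixed triple $(j,w,\sigma)$.

Apply Lemma \ref{lemma:lift} to $K_j/L_j$ and $F_j/L_j$, prescribing $s_{j,w,\sigma}$ at $u(j,w,\sigma)$ and $0$ at all other places. Its hypothesis is the first condition of \eqref{eqn:split}. We obtain $s_j\in T(F_j)$, having these localisations modulo local norms from $F_jK_j$, such that $t_j-\Nm_{F_j/L_j}s_j$ is a norm from $K_j$. Norms from $K_j$ lie in $N_{y_j}$, so in $\cM(k)$ we have
\[
\{t_j,y_j\}_{L_j/k}=\{s_j,y_j\}_{F_j/k}=\{s_j,x\}_{F_j/k}=\{\Nm_{F_j/L}s_j,x\}_{L/k}.
\]
Put $t:=\sum_j\Nm_{F_j/L}s_j$. At any place of $F_j$, local norms from $F_jK_j$ lie in $N_{y_j}=N_x$. So, modulo $N_x$, the localisation of $t$ is the second sum of \eqref{eqn:split} at the place realising $\tau$, and is zero at all other places.
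\end{proof}

\begin{proposition}\label{prop:mackey}
Theorem \ref{thm:main} holds with $\cM$ in place of $\cK$.
\end{proposition}
\begin{proof}
All the generic pairs $(L,x)$ below are taken with $L$ linearly disjoint from $k_0$. Thus $\Delta=\Gal(k_0/k)$, and $H^0(L,G[n]^\dagger)=H^0(k,G[n]^\dagger)$.

We begin with the image of localisation. Write an element of $\bigoplus_v\cM(k_v)$ as a finite sum of symbols $\{t_j,y_j\}_{E_j}$.

If $r=1$, choose a generic pair $(L,x)$ with places realising the $(E_j,y_j)$. Prescribe the classes $t_j$ at these places, and $0$ elsewhere. Corestriction preserves local invariants, so $\rho$ of this collection is the image of our element in $H^0(k,M^*)^\vee$. If it vanishes, Lemma \ref{lemma:prescribe}(1) gives a $t\in T(L)$ such that $\{t,x\}_{L/k}$ has the required localisations. Global classes map to zero by the reciprocity law for the Brauer group, and the map to $H^0(k,M^*)^\vee$ is surjective by Lemma \ref{lemma:prescribe}(2).

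If $r\geq 2$, write $y_j=y_j^1+\cdots+y_j^r$ as the sum of its coordinates, and add to our sum the symbols $\{-t_j,y_j^i\}_{E_j}$, all of which are zero. Choose $(L,x)$ for the enlarged list. The resulting collection is killed by $\rho$, so the same argument shows that localisation is surjective.

Now let $W_{\cM}$ be the kernel of localisation. By Lemma \ref{lemma:relations}, each element of $W_{\cM}$ is represented by some $z\in\cZ$ with $\loc(z)=0$. If $r\geq 2$, Lemmas \ref{lemma:exist}, \ref{lemma:move} and \ref{lemma:multi} show that it is zero.

Suppose $r=1$, put $V:=G[n]$, and take finitely many elements of $W_{\cM}$. Combine the data which Lemma \ref{lemma:move} attaches to them. Apply Lemma \ref{lemma:exist} to $G\times G$, with each local pair $(E,a)$ replaced by $(E,(a,0))$. This gives a generic pair $(L,(y,y'))$, and Lemma \ref{lemma:move} applies to $x:=y+y'$. Hence our elements lie in the image $W'$ of
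\[
\Sha(x)\to W_{\cM},\qquad t\mapsto\{t,x\}_{L/k}.
\]
Any character of $W'$ extends to a character $\lambda$ of $\cM(k)$. Composing $\lambda$ with the symbol gives characters of $\Sha(x)$, $\Sha(y)$ and $\Sha(y')$, and hence classes $c_x,c_y,c_{y'}\in\cH(V)$. We have $\{t,x\}=\{t,y\}+\{t,y'\}$ for all $t\in\Sha((y,y'))$. So by Lemma \ref{lemma:sha}(1),
\[
m^*c_x=p_1^*c_y+p_2^*c_{y'}\quad\text{in }\cH(V\times V),
\]
where $m$ is addition and $p_1,p_2$ are the projections. The alternating forms attached to these classes by \eqref{eqn:infres} therefore satisfy
\[
\omega_x(a+a',b+b')=\omega_y(a,b)+\omega_{y'}(a',b').
\]
Taking $a'=b=0$ gives $\omega_x=0$, so $c_x$ lies in $H^1(\Delta,V^\dagger)=H^1(\Delta,M^*)$. Thus $W'$ is a quotient of $H^1(\Delta,M^*)^\vee$. Since every finite subset of $W_{\cM}$ lies in such a subgroup $W'$, the group $W_{\cM}$ is finite and is equal to one of them.

Finally, $\Sha(x)$ maps onto $\Sha^2(L,M)$ by Lemma \ref{lemma:sha}(2). The corestriction $\Sha^2(L,M)\to\Sha^2(k,M)$ is dual to the restriction $\Sha^1(k,M^*)\to\Sha^1(L,M^*)$, which is an inclusion of subgroups of $H^1(\Delta,M^*)$. Hence the Galois symbol maps $W_{\cM}$ onto $\Sha^2(k,M)$.
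\end{proof}

\subsection{Weil reciprocity}
It remains to lift the relations \eqref{eqn:weil}. Call a finite place $v$ \textit{good} if $v\nmid n$, and each of $T,G_1,\ldots,G_r$ extends over $\cO_v$ to an extension of an abelian scheme by a torus. All but finitely many places are good. The following computation is a variant of those in \cite{kahn} and \cite{RS}.

\begin{lemma}\label{lemma:good}
If $v$ is good, then the Galois symbol $\cM(k_v)\to H^{r+1}(k_v,M)$ is an isomorphism. In particular $\cR(k_v)=0$.
\end{lemma}
\begin{proof}
First suppose that $T=\Gm$, written multiplicatively. Let $E/k_v$ be finite, with uniformiser $\pi_E$. By the theorems of Lang and Hensel, an integral point of $\Gm$ or $G_i$ is a norm from every unramified extension of $E$, and becomes divisible by $n$ in one of them. So a symbol with two integral entries is zero.

The group $G_i(E)$ is generated by $G_i(\cO_E)$ and the points $\chi(\pi_E)$, for homomorphisms $\chi:\Gm\to G_i$ over $E$. Since $1-a$ is a norm from $E[u]/(u^n-a)$, the map $(a,b)\mapsto\{a,\ldots,\chi(b),\ldots\}$ satisfies the Steinberg relation, and so factors through $K_2(E)$. That group is generated by symbols whose second entry is a unit. Hence any symbol over $E$ can be rewritten with first entry $\pi_E$ and with $x_i$ integral, without changing the other entries. If $r\geq 2$, doing this for $i=1$ and $i=2$ shows that $\cM(k_v)=0$. The cohomology group is also zero in this case.

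If $r=1$, consider $\{\pi_E,x\}_{E/k_v}$ with $x$ integral. Modulo $n$, we may assume that $x$ is defined over the maximal unramified subextension $E_0$. By (R2) and (R3), the symbol equals $\{\pi_v,\Nm_{E_0/k_v}x\}_{k_v/k_v}$, where $\pi_v$ is a uniformiser of $k_v$. So, writing $\F_v$ for the residue field, $x\mapsto\{\pi_v,x\}$ is a surjection $G(\F_v)/n\to\cM(k_v)$. Its composite with the map to $H^2(k_v,\mu_n\otimes G[n])\simeq H^1(\F_v,G[n])$ is, up to sign, the Kummer map, which is an isomorphism by Lang's theorem. This proves the lemma for $\Gm$.

Next let $T=R_{E/k_v}\Gm$, with $E/k_v$ unramified. Every point of $T$ is a sum of norms of points of the subtorus $\Gm\subset T_E$. So the group $\cM(E)$ for $\Gm$ surjects onto the group $\cM(k_v)$ for $T$, and the claim follows from Shapiro's lemma. It then holds for all direct factors of unramified quasi-trivial tori.

In general $T$ is split by an unramified, hence cyclic, extension. There is then an exact sequence $0\to S\to P\to T\to 0$ in which $P$ is an unramified quasi-trivial torus and $S$ is a direct factor of one. This follows from the existence of flasque resolutions and the theorem of Endo and Miyata (see \cite{CTS}). By Hilbert's theorem 90, the sequence is exact on points over every extension of $k_v$. The lemma follows, since both the Mackey product and $H^{r+1}(k_v,-)$ are right exact.
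\end{proof}

\begin{lemma}\label{lemma:weil}
The map $\cR(k)\to\bigoplus_v\cR(k_v)$ is surjective.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the finite set of places which are not good. By Lemma \ref{lemma:good}, it is enough to lift an element \eqref{eqn:weil} at a place $v\in\Sigma$ to an element of $\cR(k)$ which vanishes at the other places of $\Sigma$.

We first reduce to the case where $f$ has simple zeros and poles. Let $B$ be the finite set $f^{-1}(1)$. The element \eqref{eqn:weil} is defined for all functions equal to $1$ on $B$, and takes products to sums. For a closed point $c\notin B$, there is such a function with divisor $c+A$, where $A$ has coefficients $\pm1$ and avoids any given finite set. To find it, take a line bundle $\mathcal L$ of large degree, and divide a general section of $\mathcal L(-c)$ by a general section of $\mathcal L$ agreeing with it on $B$; the claim follows from Riemann--Roch and Bertini's theorem. Multiplying and dividing $f$ by functions of this kind, with disjoint divisors $A$, removes all multiplicities from $\divv(f)$.

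Now put $C':=C-f^{-1}(1)$ and $\pi:=f/(f-1)$. Then $\pi:C'\to\A^1$ is finite, and \'etale over $0$ and $1$. For a rational point $a$ of $\A^1$, let $\Phi(a)$ be the sum of the symbols $\{g(c)\}$ over the divisor $\pi^*(a)$. Our element is $\Phi(0)-\Phi(1)$.

Spread out $(C',\pi,g)$ over a smooth finitely generated $k$-subalgebra of $k_v$, and specialise at a nearby $k_v$-point whose coordinates are algebraic over $k$. By the implicit function theorem, this does not change the two \'etale fibres as $k_v$-schemes, or the values of $g$ on them modulo $n$. So we may assume that $(C',\pi,g)$ is defined over a number field $L$, with a place $w_0$ such that $L_{w_0}=k_v$. For the same reason, at every place $w$ of $L$ the function $\Phi:L_w\to\cM(L_w)$ is constant near $0$ and near $1$.

Choose $a\in L-\{1\}$ close to $0$ at $w_0$, and close to $1$ at all other places above $\Sigma$. The trace to $k$ of $\Phi(a)-\Phi(1)$ lies in $\cR(k)$, since it is given by \eqref{eqn:weil} for the function $(\pi-a)/(\pi-1)$. It has the required localisations.
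\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply the snake lemma to the map from $0\to\cR(k)\to\cM(k)\to\cK(k)\to 0$ to the direct sum of the corresponding local sequences. By Lemma \ref{lemma:weil}, the localisation maps for $\cM$ and $\cK$ have the same cokernel, and the kernel for $\cM$ surjects onto the kernel for $\cK$. The theorem now follows from Proposition \ref{prop:mackey}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:symbol}]
The last sentence of the corollary follows from Lemma \ref{lemma:good}. If $r\geq 2$, then $H^{r+1}(k,M)\to\bigoplus_vH^{r+1}(k_v,M)$ is an isomorphism \cite[Theorem I.4.10]{milne}, and the claim follows from Theorem \ref{thm:main}(2).

If $r=1$, an element of $\bigoplus_v\Ker(s_{k_v})$ maps to zero in $H^0(k,M^*)^\vee$, so it comes from some $z\in\cK(k)$. Then $s_k(z)\in\Sha^2(k,M)$, and we can make it zero by subtracting an element of $W$. This proves surjectivity. The kernel is $\Ker(W\to\Sha^2(k,M))$. Since $\Sha^2(k,M)$ is dual to $\Sha^1(k,M^*)$, its order divides the index of $\Sha^1(k,M^*)$ in $H^1(\Delta,M^*)$.
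\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tori}]
Let $k'$ be the given splitting field, and $Y$ the tensor product of the cocharacter lattices of the $T_i$. Write $A:=K(k;T_0,\ldots,T_r)$. The corresponding group over $k'$ is $A'=K^M_{r+1}(k')\otimes Y$. The composite of restriction and trace $A\to A'\to A$ is multiplication by $d$. If $r\geq 2$, then $K^M_{r+1}(k')=0$ by \cite{BT}. So $A=A/d$, and (2) follows from Theorem \ref{thm:main}(2).

Let $r=1$, and let $A_0\subset A$ be the wild kernel. By Theorem \ref{thm:main}(1) with $n=d$, the subgroup $A_0\cap dA$ has finite index in $A_0$. The tame symbols give an exact sequence
\[
0\to K_2(\cO_{k'})\otimes Y\to A'\to\bigoplus_{w\nmid\infty}\F_w^\times\otimes Y\to 0,
\]
whose first term is finite by Garland's theorem \cite{garland}. Restriction maps $A_0$ into this first term. It therefore suffices to show that only finitely many elements of $dA$ restrict to zero.

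Such an element is the trace of an element of $A'$ killed by the sum of the elements of $\Gal(k'/k)$. So it lies in the image of $\widehat H^{-1}(\Gal(k'/k),A')$. If $v$ is unramified in $k'$, then $\bigoplus_{w|v}\F_w^\times\otimes Y$ has trivial Tate cohomology, by Lang's theorem. The exact sequence above now shows that $\widehat H^{-1}(\Gal(k'/k),A')$ is finite.
\end{proof}

\section{An example}
We give an example in which Theorem \ref{thm:main} determines $W$ exactly, for a torus whose splitting field is not metacyclic. Take $k=\Q$, $n=2$ and $F=\Q(\sqrt{13},\sqrt{17})$. Each of $13$ and $17$ is a square modulo the other, so every decomposition group in $\Gamma:=\Gal(F/\Q)$ is cyclic. Let $I\subset\Z[\Gamma]$ be the augmentation ideal, and let $T$ be the nine-dimensional torus with $\widehat T=I\otimes I$.

Let $E$ be an elliptic curve all of whose $2$-torsion is rational, such as $y^2=x^3-x$. Then $\Delta=\Gamma$ and $M^*\simeq(\widehat T/2)^{\oplus 2}$. For every subgroup $\Gamma'\subset\Gamma$, dimension shifting gives
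\[
H^1(\Gamma',\widehat T/2)\simeq\widehat H^{-1}(\Gamma',\Z/2).
\]
For $\Gamma'=\Gamma$ this is $\Z/2$. Restriction to a proper subgroup is multiplication by its index, which is zero. Hence $H^1(\Delta,M^*)=\Sha^1(\Q,M^*)\simeq(\Z/2)^2$, and
\[
\Ker\Big(K(\Q;T,E)/2\to\bigoplus_vK(\Q_v;T,E)/2\Big)\simeq(\Z/2)^2.
\]

Suppose instead that $E$ has no rational point of order two. Then $\Delta\subset\Gamma\times\mathrm{GL}_2(\F_2)$ has a normal subgroup of order three with no nonzero invariants on $M^*$. So $H^0(\Delta,M^*)=H^1(\Delta,M^*)=0$, and
\[
K(\Q;T,E)/2\simeq\bigoplus_vK(\Q_v;T,E)/2.
\]
This last argument applies to every torus split by a Galois extension of $2$-power degree.

\section{Other remarks}\label{sec:remarks}
\subsection{The order of $W$}
In general Theorem \ref{thm:main} only places the order of $W$ between those of $\Sha^1(k,M^*)$ and $H^1(\Delta,M^*)$. The proof of Proposition \ref{prop:mackey} suggests that $W^\vee$ is a Selmer group for $M^*$, with local conditions defined by relations between local symbols. We have not determined these conditions.

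\subsection{The local groups}
Nothing above requires $\cK(k_v)$ to be finite. By Theorem \ref{thm:main} and Lemma \ref{lemma:good}, when $r\geq 2$ the group $\cK(k)$ is finite if and only if $\cK(k_v)$ is finite at each of the finitely many places which are not good. Local finiteness questions of this kind are studied in \cite{RS}, and the image of the local Galois symbol in \cite{gazaki}.

\subsection{Two abelian varieties}
The groups $G_i$ enter the global part of the argument only through their torsion and through Lemma \ref{lemma:exist}, in which we are free to enlarge the field. By contrast, Lemmas \ref{lemma:lift} and \ref{lemma:prescribe} produce points of $T$ over a field which has already been chosen. An abelian variety need not have any point of infinite order over such a field, so the method does not apply as it stands to the Albanese kernel of a product of projective curves.

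\end{document}
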